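\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{On paths, stars and the peak of the distance polynomial of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graham and Lov\'asz conjectured in 1978 that the normalized coefficients of the distance polynomial of an $n$-vertex tree are unimodal, with peak at $\lfloor n/2\rfloor$. Unimodality is now a theorem, but Collins found that the peak of a path lies near $(1-1/\sqrt5)n$. The corrected conjecture, due to Collins and Shor, places the peak of every tree between $\lfloor n/2\rfloor$ and $\lceil(1-1/\sqrt5)n\rceil$. We prove this conjecture. We also locate the peak of each tree up to an additive constant, and deduce that every ratio between $1/2$ and $1-1/\sqrt5$ occurs in the limit. The proof of the upper bound adapts a charging argument developed by Bubeck, Edwards, Mania and Supko for local profiles of trees.
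\end{abstract}

\section{Introduction}

This paper concerns the distance polynomial of a tree, as studied by Graham and Lov\'asz \cite{GL}. Let $T$ be a tree on $n\ge3$ vertices with distance matrix $D$, and write $\det(D-xI)=\sum_k\delta_kx^k$. The \emph{normalized coefficients} of $T$ are
\[
d_k=(-1)^{n-1}2^{k+2-n}\delta_k .
\]
They are positive for $0\le k\le n-2$ \cite{EGG}, and a \emph{peak} of $T$ is an index in this range at which $d_k$ is largest. Graham and Lov\'asz conjectured that $d_0,\dots,d_{n-2}$ is unimodal with peak $\lfloor n/2\rfloor$. Collins \cite{Col} confirmed this for stars, showed that the peak of a path is instead close to $(1-1/\sqrt5)n$, and recorded Shor's conjecture that these two cases are the extremes (see also the survey \cite{AH}). In the form stated by Aalipour, Abiad, Berikkyzy, Hogben, Kenter, Lin and Tait \cite{AAB} (henceforth AAB), the Collins--Shor conjecture says that the sequence is unimodal and that its peak lies between $\lfloor n/2\rfloor$ and $\lceil(1-1/\sqrt5)n\rceil$.

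AAB proved unimodality and checked the location of the peak for $n\le20$. They also showed that the peak lies between $\lfloor (n-2)/(1+\operatorname{diam}T)\rfloor$ and $\lceil 2n/3\rceil$, with a refinement of the upper bound for trees with many $3$-vertex paths. These are the best general bounds we know of; a version of the problem for block graphs is treated in \cite{ABH}. Our main result settles the conjecture, with a slightly better upper bound.

\begin{theorem}\label{th:main}
Every peak $k$ of a tree on $n\ge3$ vertices satisfies
\[
\Big\lfloor\frac n2\Big\rfloor\le k\le\Big\lceil\Big(1-\frac1{\sqrt5}\Big)n-\frac13\Big\rceil .
\]
\end{theorem}

Stars attain the lower bound for every $n$, and paths attain the upper bound up to an additive constant. In Section~\ref{sec:examples} we show that every ratio $k/n$ between the two occurs in the limit. This rests on our second result, which finds the peak of an individual tree from its Laplacian matrix $L$.

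\begin{theorem}\label{th:trace}
Let $m(T)=n-\tr(I+L)^{-1}$. Every peak $k$ of $T$ satisfies
\[
m(T)-3<k<m(T)+1 .
\]
\end{theorem}

Graham and Lov\'asz expressed each $d_k$ as a linear combination of numbers of subforests of $T$. Theorem~\ref{th:main} is thus a family of linear inequalities between such numbers, and our charging argument comes from the work of Bubeck, Edwards, Mania and Supko \cite{BEMS} (henceforth BEMS) on linear inequalities between numbers of subtrees. They cut the tree at an edge while leaving a pendant path in its place, and they assign each count to a vertex, so that the inequality can be checked locally after adding a charge of the form $2-\deg$, whose total is $2$. We use the second device for the upper bound, and our expansion of determinants for the lower bound resembles the first.

We close this section with notation and two classical formulas. We write $[i,j]$ for the vertex set of the path from $i$ to $j$, and $\ell(i,j)$ for its number of edges. A \emph{branch} is a component of the forest obtained from $T$ by deleting one edge, and its \emph{top} is its vertex on that edge. The principal submatrix of $A$ indexed by $U$ is $A[U]$, and the empty matrix has determinant $1$. Let $\tau_v=2-\deg v$, so that $\sum_v\tau_v=2$. By \cite{GP} and \cite{GL} respectively,
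\[
\det D=(-1)^{n-1}(n-1)2^{n-2}\qquad\text{and}\qquad -2D^{-1}=L-\frac{\tau\tau^\top}{n-1}.
\]
The polynomial $f(y)=\sum_{k=0}^nd_ky^k$ equals $(-1)^{n-1}2^{2-n}\det(D-2yI)$, and therefore
\begin{equation}\label{eq:f}
f(y)=(n-1)\det(I-2yD^{-1})=\det(I+yL)\,\big(n-1-y\,\tau^\top(I+yL)^{-1}\tau\big).
\end{equation}
Note that $d_{n-1}=0$, because $\tr D=0$.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The bounds of AAB combine log-concavity with estimates at the ends of the sequence $(d_k)$. We work in the middle of the sequence instead. There are two steps. For the lower bound, we write $f$ as a sum over paths of $T$, assign each path to its lower endpoint in a rooted copy of $T$, and use cuts to show that each vertex contributes an increasing sequence. For the upper bound, we estimate $m(T)$ by a charging argument and apply Theorem~\ref{th:trace}, whose proof in Section~\ref{sec:trace} does not depend on this section.

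It is convenient to center the coefficients. Let $w$ be an indeterminate, and set
\[
u=w+w^{-1},\qquad \hat f=w^{1-n}f(w^2).
\]
For a Laurent polynomial $p$ in $w$, let $\Lambda(p)$ be the coefficient of $w$ minus the coefficient of $w^{-1}$. Then
\[
d_k-d_{k-1}=\Lambda(w^{n-2k}\hat f).
\]
Let $\cP$ be the set of Laurent polynomials that can be written as polynomials in $u$ and $w$ with nonnegative coefficients. Expansions of this kind are a one-sided variant of the $\gamma$-expansions surveyed in \cite{Ath}. We write $p\succeq q$ if $\Lambda((p-q)s)\ge0$ for every $s\in\cP$. This relation is transitive, and it is preserved by addition and by multiplication by elements of $\cP$. The first lemma collects the instances of it that we need.

\begin{lemma}\label{lem:order}
\emph{(a)} Every $p\in\cP$ satisfies $p\succeq0$.

\noindent\emph{(b)} We have $3w\succeq w^3$ and $2w^2\succeq w^4$.

\noindent\emph{(c)} If $\hat f\succeq\epsilon(3w-w^3)u^{n-2}$ for some $\epsilon>0$, then $d_{k-1}<d_k$ for $1\le k\le n/2$.
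\end{lemma}

\begin{proof}
A binomial coefficient is taken to be $0$ unless its lower index is a nonnegative integer. For integers $j,N\ge0$,
\[
\Lambda(w^ju^N)=\binom N{\frac{N+1-j}2}-\binom N{\frac{N-1-j}2}=j\,\beta_N(j),\qquad\text{where }\ \beta_N(j)=\frac1{N+1}\binom{N+1}{\frac{N+1-j}2}.
\]
Moreover $\beta_N(j)\ge\beta_N(j+2)\ge0$. This gives (a). It also gives (b), because $3(j+1)\ge j+3$ and $2(j+2)\ge j+4$. For (c), put $j=n-2k\ge0$. Then
\[
d_k-d_{k-1}\ge\frac{\epsilon}{n-1}\left(3(j+1)\binom{n-1}{k-1}-(j+3)\binom{n-1}{k-2}\right),
\]
which is positive since $\binom{n-1}{k-1}>\binom{n-1}{k-2}$.
\end{proof}

Let $M=w^{-1}I+wL$. For vertices $i,j$, possibly equal, define
\[
\Phi_{ij}=\det M\big[V(T)\setminus[i,j]\big].
\]
We use the standard cofactor formula for matrices supported on a tree: if $U$ is the vertex set of a subtree and $i,j\in U$, then
\begin{equation}\label{eq:cof}
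\adj(M[U])_{ij}=w^{\ell(i,j)}\det M\big[U\setminus[i,j]\big].
\end{equation}
(A nonzero term of this cofactor must use the entries $-w$ along the unique path from $i$ to $j$.) We call the expansion in the next lemma a cut. In $M[B]$ the top of a branch $B$ keeps its degree in $T$, so the deleted edge stays behind as a pendant edge, as in the $(1,0)$-cuts of \cite{BL,BEMS}.

\begin{lemma}\label{lem:cut}
Let $i,x$ be vertices, let $z\notin[i,x]$ be a neighbor of $x$, and let $B$ be the component of $T-xz$ containing $z$. Then
\begin{equation}\label{eq:cut}
\Phi_{ix}=u\,\Phi_{iz}+\sum_{j\in B\setminus\{z\}}w^{\ell(z,j)-1}\Phi_{ij}.
\end{equation}
In addition, $\Phi_{ij}-u^{n-1-\ell(i,j)}\in\cP$ for all vertices $i,j$.
\end{lemma}

\begin{proof}
For any branch $B$ with top $z$ we have $M[B]\one=w^{-1}\one+we_z$. Multiply by $\adj(M[B])$ and read off the coordinate $z$. By \eqref{eq:cof},
\begin{equation}\label{eq:branch}
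\det M[B]=u\det M\big[B\setminus\{z\}\big]+\sum_{j\in B\setminus\{z\}}w^{\ell(z,j)-1}\det M\big[B\setminus[z,j]\big].
\end{equation}
In the setting of the lemma, $B$ is a component of $T-[i,x]$. Multiplying \eqref{eq:branch} by the determinants of the other components gives \eqref{eq:cut}.

The components of $B\setminus[z,j]$ are branches smaller than $B$. Hence \eqref{eq:branch} and induction show that $\det M[B]-u^{|B|}\in\cP$ for every branch $B$. The last claim follows, since the components of $T-[i,j]$ are branches.
\end{proof}

Fix a root $r$ and let $h_v=\ell(r,v)$. To each vertex $v\ne r$ we assign
\begin{equation}\label{eq:X}
X_v=4h_vw^{h_v}\Phi_{rv}+\sum_{j\,:\,h_j<h_v}(h_v-h_j)^2\,w^{\ell(v,j)-2}\,\Phi_{vj}.
\end{equation}

\begin{lemma}\label{lem:identity}
For every choice of the root, $\hat f=\sum_{v\ne r}X_v-4w^2\Phi_{rr}$.
\end{lemma}

\begin{proof}
Let $G=M^{-1}$. Since $I+w^2L=wM$, formula \eqref{eq:f} reads
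\[
\hat f=\det M\cdot\big((n-1)w-w^2\tau^\top G\tau\big).
\]
A direct check gives $\tau=Lh+2e_r$ and $h^\top Lh=n-1$. From $GM=MG=I$ we get
\[
GL=LG=w^{-1}I-w^{-2}G,\qquad LGL=w^{-1}L-w^{-3}I+w^{-4}G .
\]
Using these identities and $h_r=0$, we find
\[
(n-1)w-w^2\tau^\top G\tau=w^{-2}\big(w\,h^\top h-h^\top Gh\big)+4(Gh)_r-4w^2G_{rr}.
\]
The matrix $G$ is symmetric and $G\one=w\one$, so $w\,h^\top h-h^\top Gh=\sum_{\{i,j\}}G_{ij}(h_i-h_j)^2$, the sum being over unordered pairs. It remains to multiply by $\det M$ and to use $\det M\cdot G_{ij}=w^{\ell(i,j)}\Phi_{ij}$, which is \eqref{eq:cof}.
\end{proof}

Every term of \eqref{eq:X} belongs to $\cP$, except for the one in which $j$ is the parent of $v$. Two cuts are enough to absorb that term.

\begin{lemma}\label{lem:local}
For every $v\ne r$,
\[
X_v\succeq
\begin{cases}
3w\,\Phi_{rv}&\text{if }h_v=1,\\
(u^2+3+7w^2)\,\Phi_{rv}&\text{if }h_v=2,\\
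4h_vw^{h_v}\,\Phi_{rv}&\text{if }h_v\ge3.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $h_v=1$ then $X_v=(w^{-1}+4w)\Phi_{rv}=(u+3w)\Phi_{rv}$, and we are done. Suppose that $h_v\ge2$, and let $v_1,v_2,\dots$ be the successive ancestors of $v$. Apply \eqref{eq:cut} with $(i,x,z)=(v,v_1,v_2)$, multiply by $w^{-1}$, and discard the terms with $\ell(v_2,j)\ge2$, which lie in $\cP$. This yields
\begin{equation}\label{eq:first}
w^{-1}\Phi_{vv_1}\succeq(1+w^{-2})\Phi_{vv_2}+\sum_{j\sim v_2,\ j\ne v_1}w^{-1}\Phi_{vj}.
\end{equation}
Each $j$ in the last sum also contributes to \eqref{eq:X}. It contributes $w\Phi_{vj}$ if it is a child of $v_2$, and $9w\Phi_{vj}$ if $j=v_3$. We combine one copy of $w\Phi_{vj}$ with $w^{-1}\Phi_{vj}$ to form $u\Phi_{vj}\in\cP$, and discard it. The vertex $v_2$ contributes $4\Phi_{vv_2}$ to \eqref{eq:X}, which together with \eqref{eq:first} gives $(w^{-2}+5)\Phi_{vv_2}$.

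\medskip\noindent\textbf{Case 1:} $h_v=2$.\\
Here $v_2=r$, and we obtain $X_v\succeq(w^{-2}+5+8w^2)\Phi_{rv}=(u^2+3+7w^2)\Phi_{rv}$.

\medskip\noindent\textbf{Case 2:} $h_v\ge3$.\\
A neighbor $j\ne v_2$ of $v_3$ has $\ell(v,j)=4$ and $h_v-h_j\in\{2,4\}$. Therefore
\[
X_v-4h_vw^{h_v}\Phi_{rv}\succeq(w^{-2}+5)\Phi_{vv_2}+8w\,\Phi_{vv_3}+\sum_{j\sim v_3,\ j\ne v_2}4w^2\,\Phi_{vj}.
\]
Expand $\Phi_{vv_2}$ by \eqref{eq:cut} with $(i,x,z)=(v,v_2,v_3)$. On the right-hand side, the coefficient of $\Phi_{vj}$ becomes
\begin{align*}
(w^{-2}+5)u+8w&=u^3+3u+4w+(3w-w^3)&&\text{if }j=v_3,\\
w^{-2}+5+4w^2&=u^2+3+3w^2&&\text{if }\ell(v_3,j)=1,\\
(w^{-2}+5)w^{b-1}&=(u+4w)w^{b-2}&&\text{if }\ell(v_3,j)=b\ge2.
\end{align*}
All three are $\succeq0$ by Lemma~\ref{lem:order}, and each $\Phi_{vj}$ lies in $\cP$.
\end{proof}

The surplus in Lemma~\ref{lem:local} pays for the negative term in Lemma~\ref{lem:identity}.

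\begin{proposition}\label{prop:lower}
Every tree on $n\ge3$ vertices satisfies $d_0<d_1<\dots<d_{\lfloor n/2\rfloor}$.
\end{proposition}

\begin{proof}
We distinguish two cases according to the diameter.

\medskip\noindent\textbf{Case 1:} $T$ contains a path $a_2\,a_1\,r\,b_1\,b_2$.\\
Root $T$ at $r$. Let $A_1$ consist of $a_1$ and its descendants, and let $A_2$ consist of $a_2$ and its descendants. Applying \eqref{eq:cut} with $(i,x,z)=(r,r,a_1)$ and with $(i,x,z)=(r,a_1,a_2)$ gives
\begin{align*}
w^2\Phi_{rr}&=(w+w^3)\Phi_{ra_1}+\sum_{v\in A_1\setminus\{a_1\}}w^{h_v}\Phi_{rv},\\
w^3\Phi_{ra_1}&=(w^2+w^4)\Phi_{ra_2}+\sum_{v\in A_2\setminus\{a_2\}}w^{h_v}\Phi_{rv}.
\end{align*}
Add twice the first identity to $\frac53$ times the second. The result is
\[
2w^2\Phi_{rr}=\Big(2w+\frac13w^3\Big)\Phi_{ra_1}+\Big(\frac{11}3w^2+\frac53w^4\Big)\Phi_{ra_2}+\sum_{v\in A_1\setminus\{a_1,a_2\}}c_vw^{h_v}\Phi_{rv},
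\]
where $c_v\in\{2,\frac{11}3\}$. We subtract each term from the corresponding $X_v$ and use Lemma~\ref{lem:local}. A vertex $v$ in the last sum has $h_v\ge2$, so $X_v\succeq7w^{h_v}\Phi_{rv}\succeq c_vw^{h_v}\Phi_{rv}$. For $a_2$, the difference is
\[
\succeq\Big(u^2+3+\frac53(2w^2-w^4)\Big)\Phi_{ra_2}\succeq0 .
\]
For $a_1$, the difference is $\succeq\frac13(3w-w^3)\Phi_{ra_1}$, and $\Phi_{ra_1}-u^{n-2}\in\cP$ by Lemma~\ref{lem:cut}. Altogether,
\[
\sum_{v\in A_1}X_v-2w^2\Phi_{rr}\succeq\frac13(3w-w^3)u^{n-2}.
\]
The same holds for $b_1$ and its descendants, and $X_v\succeq0$ for all remaining vertices $v\ne r$. Lemma~\ref{lem:identity} now gives $\hat f\succeq\frac23(3w-w^3)u^{n-2}$, and Lemma~\ref{lem:order}(c) applies.

\medskip\noindent\textbf{Case 2:} $T$ has diameter at most $3$.\\
Then $T$ consists of an edge $rr'$ with $s\ge0$ leaves attached to $r$ and $t\ge0$ leaves attached to $r'$. Put $N=s+t=n-2$. By \eqref{eq:branch}, a branch formed by its top and $t$ leaves attached to it has determinant $u^{t+1}+tu^{t-1}$. Lemma~\ref{lem:identity}, with root $r$, gives
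\begin{align*}
\hat f&=(w^{-1}+4w)\big(u^N+s(u^N+tu^{N-2})\big)\\
&\quad+t\Big(w^{-1}(u^N+su^{N-2})+(4+8w^2)u^{N-1}+swu^{N-2}\Big)-4w^2(u^{N+1}+tu^{N-1})\\
&=\big((N+1)w^{-1}+4Nw-4w^3\big)u^N+st\,(2u+3w)u^{N-2}.
\end{align*}
The second summand lies in $\cP$ (it vanishes if $N<2$), so it contributes a nonnegative amount to $d_k-d_{k-1}$ for $k\le n/2$. The first summand equals
\[
\big((N+1)u+(3N-13)w+4(3w-w^3)\big)u^N ,
\]
so Lemma~\ref{lem:order}(c) applies when $N\ge5$. For $N=1,2,3,4$, the contributions of the first summand to $d_0,\dots,d_{\lfloor n/2\rfloor}$ are
\[
(2,6),\qquad(3,14,15),\qquad(4,24,44),\qquad(5,36,90,100),
\]
and these sequences are strictly increasing.
\end{proof}

We turn to the second step. The matrix $(I+L)^{-1}$ is the forest matrix of $T$, and its connection with the golden ratio for paths is known \cite{Che}. (See \cite{LT} for other Laplacian spectral sums that are minimized by paths.) The proof below follows the plan of [Proposition 1, BEMS], with an additional transfer of charge across each edge.

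\begin{proposition}\label{prop:upper}
Every tree on $n\ge2$ vertices satisfies $\tr(I+L)^{-1}\ge\dfrac n{\sqrt5}+\dfrac13$.
\end{proposition}

\begin{proof}
Let $K=I+L$. For adjacent vertices $z,v$, let $B$ be the component of $T-zv$ containing $z$, and put $x_{zv}=1-(K[B]^{-1})_{zz}$. Write $S_v=\sum_{z\sim v}x_{zv}$. Taking Schur complements at $v$ gives
\[
(K^{-1})_{vv}=\frac1{1+S_v},\qquad x_{vz}=1-\frac1{2+S_v-x_{zv}} .
\]
Here $S_v-x_{zv}$ involves only branches smaller than the one defining $x_{vz}$. So, by induction on the size of the branch, all the numbers $x_{vz}$ lie in $[\frac12,1)$.

Let $c=(5+3\sqrt5)/50$, so that $\frac7{30}<c<0.235$, and give the vertex $v$ the charge
\[
W(v)=(K^{-1})_{vv}+c\sum_{z\sim v}(x_{zv}-x_{vz})-\frac{\tau_v}6 .
\]
The middle terms cancel in pairs and $\sum_v\tau_v=2$, so $\sum_vW(v)=\tr K^{-1}-\frac13$. It therefore suffices to prove that $W(v)\ge1/\sqrt5$ for all $v$. Let $a=\deg v$ and $x=S_v/a\in[\frac12,1)$. Jensen's inequality for the function $t\mapsto1/t$ gives $W(v)\ge\psi_a(x)$, where
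\[
\psi_a(x)=\frac1{1+ax}+ca\left(x-1+\frac1{2+(a-1)x}\right)+\frac{a-2}6 .
\]
Each $\psi_a$ is convex on $[\frac12,1]$. Recall that $1/\sqrt5<0.448$.

\medskip\noindent\textbf{Case 1:} $a=1$.\\
We have $\psi_1'(x)=c-(1+x)^{-2}<0$ on $[\frac12,1]$. Hence $\psi_1(x)\ge\psi_1(1)=\frac13+\frac c2>0.45$.

\medskip\noindent\textbf{Case 2:} $a=2$.\\
Let $x_0=(\sqrt5-1)/2$. Then $1+2x_0=\sqrt5$ and $1/(2+x_0)=1-x_0$, so $\psi_2(x_0)=1/\sqrt5$. Also
\[
\psi_2'(x_0)=-\frac25+2c\big(1-(1-x_0)^2\big)=-\frac25+c\,(3\sqrt5-5)=0 .
\]
By convexity $x_0$ is a minimum of $\psi_2$.

\medskip\noindent\textbf{Case 3:} $a\ge3$.\\
Since $16(a-1)\le(a+3)^2$,
\[
\frac1a\,\psi_a'\Big(\frac12\Big)=-\frac4{(a+2)^2}+c\left(1-\frac{4(a-1)}{(a+3)^2}\right)\ge-\frac4{25}+\frac{3c}4>0 .
\]
Thus $\psi_a(x)\ge\psi_a(\frac12)$, and
\[
\psi_a\Big(\frac12\Big)=\frac2{a+2}-\frac{6c}{a+3}+a\Big(\frac16-\frac c2\Big)+2c-\frac13 .
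\]
For $a=3$ this equals $\frac{17}{30}-\frac c2>0.449$. Finally $6c>\frac75\ge\frac{a+4}{a+2}$, and so
\[
\psi_{a+1}\Big(\frac12\Big)-\psi_a\Big(\frac12\Big)=\frac16-\frac c2-\frac1{a+3}\left(\frac2{a+2}-\frac{6c}{a+4}\right)>0.049-\frac1{(a+2)(a+3)}>0 .
\]
Hence $\psi_a(\frac12)>0.449$ for all $a\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $k$ be a peak. Proposition~\ref{prop:lower} gives $k\ge\lfloor n/2\rfloor$. Theorem~\ref{th:trace} gives $k\le\lceil m(T)\rceil$, and $m(T)\le(1-1/\sqrt5)n-\frac13$ by Proposition~\ref{prop:upper}.
\end{proof}

\section{Some trees with peaks between those of the star and the path}\label{sec:examples}

Let $\Pi$ be the set of limits of $k_j/|T_j|$, where $(T_j)$ is a sequence of trees whose orders $|T_j|$ tend to infinity and $k_j$ is a peak of $T_j$. Gluing two trees together is how the set of local profiles is shown to be convex in \cite{BL}, and the same operation determines $\Pi$.

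\begin{proposition}
We have $\Pi=[\frac12,\,1-\frac1{\sqrt5}]$.
\end{proposition}

\begin{proof}
One inclusion follows from Theorem~\ref{th:main}. For the other, note that $m(T)=\sum_i\mu_i/(1+\mu_i)$, where the $\mu_i$ are the Laplacian eigenvalues of $T$. Suppose that $T$ is obtained by joining two disjoint trees $S_1,S_2$ by an edge. The new edge changes the Laplacian by a positive semidefinite matrix of rank one, so interlacing gives
\[
0\le m(T)-m(S_1)-m(S_2)<1 .
\]
Take $S_1$ to be a star on $a\ge2$ vertices. Its eigenvalues are $0$, $a$, and $1$ with multiplicity $a-2$, so $m(S_1)=a/2+O(1)$. Take $S_2$ to be a path on $b\ge2$ vertices. Its eigenvalues are $2-2\cos(\pi j/b)$ for $0\le j<b$. Comparing a monotone sum with an integral, we get
\[
m(S_2)=b-\frac b\pi\int_0^\pi\frac{d\theta}{3-2\cos\theta}+O(1)=\Big(1-\frac1{\sqrt5}\Big)b+O(1).
\]
By Theorem~\ref{th:trace}, every peak of $T$ is $a/2+(1-1/\sqrt5)b+O(1)$. Now let $a+b\to\infty$, with $a/(a+b)$ tending to any prescribed point of $[0,1]$.
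\end{proof}

\section{A Laplacian trace locates the peak}\label{sec:trace}

It remains to prove Theorem~\ref{th:trace}. The idea is that $f$ has a single positive root, which is so large that removing it moves the peak by at most one. The other roots are negative and interlace those of $\det(I+yL)$, as was observed by Merris \cite{Mer}. For a polynomial with negative roots, the largest coefficient is located by the following theorem of Darroch.

\begin{lemma}[\cite{Dar}]\label{lem:darroch}
Let $\sum_kg_ky^k=\prod_i(1+\nu_iy)$, where all $\nu_i>0$. Every index $q$ at which $g_q$ is largest satisfies $\big|q-\sum_i\nu_i/(1+\nu_i)\big|<1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:trace}]
Let $\mu_1\ge\dots\ge\mu_n=0$ be the eigenvalues of $L$, and let $\nu_1\ge\dots\ge\nu_n$ be those of $-2D^{-1}=L-\tau\tau^\top/(n-1)$. By interlacing, $\mu_{i+1}\le\nu_i\le\mu_i$ for $i\le n-1$. No $\nu_i$ is zero, so $\nu_1,\dots,\nu_{n-1}>0$. The largest eigenvalue $\lambda$ of $D$ is at least $n-1$, since every row sum of $D$ is. Hence $\nu_n=-\epsilon$, where $\epsilon=2/\lambda\le2/(n-1)$. By \eqref{eq:f},
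\[
f(y)=(n-1)(1-\epsilon y)\sum_{k=0}^{n-1}g_ky^k,\qquad\text{where }\ \sum_{k=0}^{n-1}g_ky^k=\prod_{i=1}^{n-1}(1+\nu_iy).
\]
In other words $d_k=(n-1)(g_k-\epsilon g_{k-1})$, with $g_{-1}=0$.

Let $q$ be the largest index at which $g_q$ is maximal. Interlacing gives
\[
m(T)-1<\sum_{i=1}^{n-1}\frac{\nu_i}{1+\nu_i}\le m(T),
\]
so $m(T)-2<q<m(T)+1$ by Lemma~\ref{lem:darroch}. It is now enough to show that every peak of $T$ is $q-1$ or $q$.

Put $\rho_k=g_k/g_{k-1}$ for $1\le k\le n-1$. Newton's inequalities, which AAB also use to prove unimodality, give
\begin{equation}\label{eq:newton}
\frac{\rho_k}{\rho_{k+1}}\ge\Big(1+\frac1k\Big)\Big(1+\frac1{n-1-k}\Big)>1+\frac4{n-1}\qquad(1\le k\le n-2).
\end{equation}
In particular $\rho_k$ is strictly decreasing. Thus $\rho_k\ge1$ for $k\le q$, and $\rho_k<1$ for $k>q$.

Since $d_{n-1}=0$, we have $\rho_{n-1}=\epsilon$. The factor $1-\epsilon g_{k-1}/g_k$ is therefore positive and decreasing for $0\le k\le n-2$. As $d_k$ is $(n-1)g_k$ times this factor, we conclude that $d_{k+1}<d_k$ for $q\le k\le n-3$. So no peak exceeds $q$.

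If $1\le k\le q-1$, then $\rho_{k+1}\ge1$, and \eqref{eq:newton} gives $\rho_k>1+4/(n-1)>1+\epsilon$. Consequently
\[
d_k-d_{k-1}=(n-1)\big(g_k-(1+\epsilon)g_{k-1}+\epsilon g_{k-2}\big)>0 .
\]
So no peak is smaller than $q-1$.
\end{proof}

\end{document}
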